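\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\newcommand{\B}{\ensuremath{\mathbf{B}}}
\newcommand{\Bm}{\ensuremath{\mathbf{B}^-}}
\newcommand{\C}{\ensuremath{\mathbf{C}}}
\newcommand{\TR}{\ensuremath{\Delta_0\text{-}\mathbf{TR}}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{A Short Proof that Axiom Beta Implies\\ Elementary Transfinite Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
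We give a short proof of the theorem of Frittaion and Genovesi that $\Delta_0$ Transfinite Recursion follows from Axiom Beta in the weak set theory $\B$. Four equations, solved by a single collapse, yield the kernel of any well founded relation, and the solution of a $\Delta_0$ recursion can be read off a kernel. The argument needs no recursively defined trees, truth values or elementary diagrams, and it does not use Infinity, Regularity or Finite Powerset. We also recover the equivalence of $\Delta_0$ Transfinite Recursion with the Bisimulation Axiom.
\end{abstract}

\section{Introduction}
Axiom Beta postulates a solution to one particular recursion, $\pi(x)=\{\pi(y):y\,R\,x\}$, along each well founded relation $R$. Without Replacement it is not evident that other recursions can then be solved. In Simpson's $\mathbf{ATR}_0^{\mathrm{set}}$ one obtains Arithmetical Transfinite Recursion from the comparability of countable well orderings \cite[Sections V.6 and VII.3]{Simpson}, but this route is tied to countability. Frittaion and Genovesi \cite[Theorem 4.1]{FG} proved that Axiom Beta gives the whole scheme $\TR$ of Elementary, or $\Delta_0$, Transfinite Recursion over a theory $\B$ that has neither Countability nor Powerset and has only $\Delta_0$ Separation. \smallskip

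Their proof, the only one we know of, attaches to each formula and each stage of the recursion two trees $\top$ and $\bot$, which act as truth values, and to each variable assignment a third tree $S$. There are separate constructions for atomic formulas, $\wedge$, $\vee$, $\forall$, $\exists$, and calls to earlier stages. The trees are defined by a recursion that has to be justified in $\B$, and an induction shows that $S$ has the same collapse as exactly one of $\top$ and $\bot$. This is done first for elementary diagrams \cite[Section 3]{FG} and then iterated. \smallskip

The purpose of this paper is to prove the same theorem more simply. We first reach one further recursion, the one that defines the \emph{kernel} of a well founded relation $\prec$: a point is in the kernel exactly when none of its predecessors is. Collapsing an explicit relation on triples gives sets $P_x$ and $Q_x$ such that
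\[
P_x=Q_x\;\leftrightarrow\;\exists y\prec x\;\forall z\prec y\;(P_z=Q_z),
\]
and the kernel is $\{x:P_x\neq Q_x\}$. When $P_x$ and $Q_x$ differ we never need to know what they are, so there are no truth values to construct or to keep apart. We then note that every $\Delta_0$ recursion becomes a kernel once its formula is written with ``neither \dots\ nor'' and ``there is no''. \smallskip

Both steps draw on earlier ideas. Reading truth off an equation between collapsed values, and testing whether $e\in S$ by comparing $S$ with $S\cup\{e\}$, are already in \cite{FG}. For finite systems, the evaluation of circuits by bisimilarity goes back to Balc\'azar, Gabarr\'o and S\'antha \cite{BGS}, and our pair $P_x,Q_x$ is an infinitary form of the device that Jan\v{c}ar and Srba \cite{JS} call Defender's forcing. Our contribution is to apply this device to Axiom Beta, with the difference between singletons and two-element sets replacing transition labels. The second step is an adaptation of standard material. Kernels are due to von Neumann and Morgenstern \cite{vNM}, and their correspondence with infinitary propositional theories is developed by Bezem, Grabmayer and Walicki \cite{BGW}. The relation we use is a version of Hintikka's evaluation game \cite{Hintikka}. Transfinite recursion was derived from clopen determinacy by Steel in arithmetic (see \cite[Section V.8]{Simpson}) and by Gitman and Hamkins \cite[Theorem 9]{GH} in class theory. None of these results is assumed below. \smallskip

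The proof occupies Sections \ref{sec:kernels} and \ref{sec:tr} and works over a fragment of $\B$. Section \ref{sec:bisim}, which the main theorem does not need, shows that the same construction gives the equivalence of $\TR$ with the Bisimulation Axiom \cite[Corollary 4.2]{FG}. We do not revisit the results of \cite{FG} on the constructible hierarchy and on primitive recursive set functions.

\section{Preliminaries}
\begin{notation}
Ordered pairs are Kuratowski pairs, and $\pair{x,y,z}=\pair{x,\pair{y,z}}$. Relations are sets and need not be transitive. If $y\prec x$, we call $y$ a \emph{predecessor} of $x$. A relation $\prec$ on $X$ is \emph{well founded} if every nonempty $S\subseteq X$ has an element with no predecessor in $S$. The letters $k,m,n$ stand for natural numbers of the metatheory.
\end{notation}

\begin{defin}
The theory $\B$ of \cite{FG} consists of Extensionality, Pair, Union, Infinity, $\Delta_0$ Separation, Regularity, Transitive Closure, and Finite Powerset (the finite subsets of any set $x$ form a set $\mathcal P_{\mathrm{fin}}(x)$). The theory $\C$ adds \emph{Axiom Beta}: if $R$ is a well founded relation on $N$, then there is a function $\pi$ from $N$ to a transitive set such that
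\[
\pi(\mu)=\{\pi(\nu):\nu\,R\,\mu\}\qquad\text{for all }\mu\in N.
\]
We write $\Bm$ for the theory whose axioms are:
\begin{enumerate}
\item Extensionality, Pair and Union;
\item $\Delta_0$ Separation;
\item Cartesian Product;
\item every set is a subset of a transitive set.
\end{enumerate}
\end{defin}

Since $x\times y$ is a $\Delta_0$-definable subset of $\mathcal P_{\mathrm{fin}}(\mathcal P_{\mathrm{fin}}(x\cup y))$, the theory $\Bm$ is contained in $\B$. Conditions such as $\mu=\pair{x,i,y}$ and $\pi(\mu)=\pi(\nu)$ are $\Delta_0$. We shall define two relations on triples, each by a finite table of $\Delta_0$ conditions whose variables range over given sets. They exist by Cartesian Product and $\Delta_0$ Separation, and they are well founded for the following reason.

\begin{lemma}[$\Bm$]\label{lex}
Let $\prec$ be well founded on $X$, and let $R$ be a relation on a set $N\subseteq X\times n\times Y$ such that
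\[
\pair{x',i',y'}\,R\,\pair{x,i,y}\;\rightarrow\;x'\prec x\,\vee\,(x'=x\wedge i'<i).
\]
Then $R$ is well founded.
\end{lemma}
\begin{proof}
Given a nonempty $S\subseteq N$, let $x$ be $\prec$-minimal among the first coordinates of members of $S$. Any $\pair{x,i,y}\in S$ with $i$ least possible is $R$-minimal in $S$.
\end{proof}

\section{Kernels}\label{sec:kernels}
Suppose two players take turns moving from a point to one of its predecessors, and a player who cannot move loses. The kernel is the set of positions lost by the player to move.

\begin{defin}
A \emph{kernel} of a relation $\prec$ on $X$ is a set $K\subseteq X$ such that for all $x\in X$
\begin{equation}\label{eq:kernel}
x\in K\;\leftrightarrow\;\forall y\prec x\;(y\notin K).
\end{equation}
The \emph{Kernel Axiom} says that every well founded relation has a kernel.
\end{defin}

\begin{thm}\label{kernel}
$\Bm+\text{\upshape Axiom Beta}\vdash\text{\upshape Kernel Axiom}$.
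\end{thm}
\begin{proof}
Let $\prec$ be well founded on $X$. We first obtain sets that satisfy, for $x\in X$ and $y\prec x$,
\begin{align*}
D_x&=\{\{P_z\}:\exists w\,(z\prec w\prec x)\}, & P_x&=\{E_{xw}:w\prec x\},\\
E_{xy}&=D_x\cup\{\{P_z,Q_z\}:z\prec y\}, & Q_x&=P_x\cup\{D_x\}.
\end{align*}
To do so we write down their membership diagram and collapse it. Let $N\subseteq X\times 6\times X$ consist of the nodes in the left column below, for $x\in X$ and $y\prec x$, and define $R$ on $N$ by the right column.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r@{\;=\;}l|l}
\multicolumn{2}{c|}{\text{node}} & \text{its $R$-predecessors}\\ \hline
\mathsf d_x & \pair{x,0,x} & \mathsf s_{wz}\text{ for }z\prec w\prec x\\
\mathsf e_{xy} & \pair{x,1,y} & \mathsf s_{wz}\text{ for }z\prec w\prec x,\text{ and }\mathsf t_{yz}\text{ for }z\prec y\\
\mathsf p_x & \pair{x,2,x} & \mathsf e_{xw}\text{ for }w\prec x\\
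\mathsf q_x & \pair{x,3,x} & \mathsf e_{xw}\text{ for }w\prec x,\text{ and }\mathsf d_x\\
\mathsf s_{xy} & \pair{x,4,y} & \mathsf p_y\\
\mathsf t_{xy} & \pair{x,5,y} & \mathsf p_y\text{ and }\mathsf q_y
\end{array}
\]
By Lemma \ref{lex}, $R$ is well founded, so it has a collapsing function $\pi$. Let $D_x,E_{xy},P_x,Q_x$ be the values of $\pi$ at $\mathsf d_x,\mathsf e_{xy},\mathsf p_x,\mathsf q_x$. Since $\pi(\mathsf s_{wz})=\{P_z\}$ and $\pi(\mathsf t_{yz})=\{P_z,Q_z\}$, the first four rows give the four equations.

Let $z\prec y\prec x$. Every member of $D_x$ is a singleton, and $\{P_z\}$ is one of them, so $\{P_z,Q_z\}\in D_x$ if and only if $P_z=Q_z$. Hence
\begin{equation}\label{eq:twostep}
P_x=Q_x\;\leftrightarrow\;D_x\in P_x\;\leftrightarrow\;\exists y\prec x\;(E_{xy}=D_x)\;\leftrightarrow\;\exists y\prec x\;\forall z\prec y\;(P_z=Q_z).
\end{equation}
The set $K=\{x\in X:P_x\neq Q_x\}$ exists by $\Delta_0$ Separation, and so does the set of points at which \eqref{eq:kernel} fails. Suppose the latter is nonempty, and let $x$ be minimal in it. By \eqref{eq:twostep}, and by \eqref{eq:kernel} at the predecessors of $x$,
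\[
x\notin K\;\leftrightarrow\;\exists y\prec x\;\forall z\prec y\;(z\notin K)\;\leftrightarrow\;\exists y\prec x\;(y\in K).
\]
So \eqref{eq:kernel} holds at $x$ after all. Thus $K$ is a kernel.
\end{proof}

\section{Transfinite recursion}\label{sec:tr}
We use the formulation of \cite[Section 4]{FG}. For a relation $\prec$ on $X$, a set $H\subseteq a\times X$ and $s\in X$, put
\[
H_s=\{c\in a:\pair{c,s}\in H\},\qquad H_{\prec s}=\{\pair{c,t}\in H:t\prec s\}.
\]
The scheme $\TR$ has an instance for each $\Delta_0$ formula $\psi(u,v,\vec w)$ in which $v$ occurs only in the contexts $x\in v$ and $x\notin v$, with $x$ another variable. The instance says that for all $a$ and $\vec p$ and every well founded relation $\prec$ on a set $X$, some $H\subseteq a\times X$ satisfies
\[
\forall s\in X\;\forall c\in a\;\bigl(c\in H_s\leftrightarrow\psi(c,H_{\prec s},\vec p\,)\bigr).
\]

\begin{thm}\label{main}
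$\Bm+\text{\upshape Kernel Axiom}\vdash\TR$. Hence $\Bm+\text{\upshape Axiom Beta}\vdash\TR$, and in particular $\C\vdash\TR$.
\end{thm}
\begin{proof}
By Theorem \ref{kernel} it suffices to prove the first assertion. Fix $\psi$, $a$, $\vec p$, $X$ and $\prec$ as above, and a transitive set $M$ that has $a$, $a\times X$ and the parameters $\vec p$ as elements.

An \emph{assignment} is a tuple $\sigma\in M^k$ of values for the $k$ variables other than $v$, free or bound, of $\psi(u,v,\vec w)$. We write $\sigma[d/x]$ for the result of changing the value of $x$ to $d$. For $c\in a$, let $\tau_c$ assign $\vec p$ to $\vec w$ and $c$ to all the remaining variables. For a formula $\theta$ in these variables and $v$, let $\theta[\sigma,Z]$ be $\theta$ with its quantifiers restricted to $M$, evaluated at $\sigma$ and $v=Z$. As $\psi$ is $\Delta_0$ and $M$ is transitive,
\begin{equation}\label{eq:abs}
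\psi[\tau_c,Z]\;\leftrightarrow\;\psi(c,Z,\vec p\,)\qquad\text{for }c\in a\text{ and }Z\subseteq a\times X.
\end{equation}

The operations $\neg(\theta\vee\eta)$ and $\neg\exists x\,\theta$ express negation, as $\neg(\theta\vee\theta)$, and therefore all connectives and quantifiers. So we can fix in the metatheory a list $\theta_0,\dots,\theta_m$ of formulas in the same variables, with $\theta_m$ logically equivalent to $\psi$, in which each $\theta_i$ has one of the four forms below. To each triple $\pair{s,i,\sigma}\in X\times(m+1)\times M^k$ we assign \emph{options} according to this form.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\theta_i & \text{options of }\pair{s,i,\sigma}\\ \hline
\text{atomic, without }v & \text{none}\\
x\notin v & \pair{t,m,\tau_c}\text{ if }\sigma(x)=\pair{c,t}\text{ with }c\in a,\ t\prec s;\text{ otherwise none}\\
\neg(\theta_j\vee\theta_l),\quad j,l<i & \pair{s,j,\sigma}\text{ and }\pair{s,l,\sigma}\\
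\neg\exists x\,\theta_j,\quad j<i & \pair{s,j,\sigma[d/x]}\text{ for }d\in M
\end{array}
\]
Discard the triples of the first row whose atomic formula is false at $\sigma$, and let $G$ be the set of all the remaining triples. By Lemma \ref{lex}, the relation ``is an option of'' restricted to $G$ is well founded. Let $K\subseteq G$ be a kernel of it, and put
\[
H=\{\pair{c,s}\in a\times X:\pair{s,m,\tau_c}\in K\}.
\]
We show, by induction on $i\leq m$ in the metatheory, that for all $s\in X$ and $\sigma\in M^k$
\begin{equation}\label{eq:truth}
\pair{s,i,\sigma}\in K\;\leftrightarrow\;\theta_i[\sigma,H_{\prec s}].
\end{equation}
In the first row, if the formula is true then the triple is in $G$ and has no options, so it is in $K$. If the formula is false then the triple is not even in $G$. In the other rows the triple is in $G$, so it is in $K$ exactly when none of its options is. In the second row, by the definition of $H$, it has an option in $K$ exactly when $\sigma(x)\in H_{\prec s}$, which gives \eqref{eq:truth}. In the last two rows, by the induction hypothesis, it has an option in $K$ exactly when $(\theta_j\vee\theta_l)[\sigma,H_{\prec s}]$, respectively $(\exists x\,\theta_j)[\sigma,H_{\prec s}]$, holds. This again gives \eqref{eq:truth}.

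For $s\in X$ and $c\in a$, we conclude from \eqref{eq:truth} and \eqref{eq:abs} that
\[
c\in H_s\;\leftrightarrow\;\pair{s,m,\tau_c}\in K\;\leftrightarrow\;\theta_m[\tau_c,H_{\prec s}]\;\leftrightarrow\;\psi(c,H_{\prec s},\vec p\,).\qedhere
\]
\end{proof}

\begin{obs}
Let $\C_\times$ be $\C$ with Cartesian Product in place of Finite Powerset. It is strictly weaker than $\C$ and does not prove that $X^{<\omega}$ exists for every $X$ \cite[Section 9]{FG}, while the trees of \cite{FG} are constructed inside sets of this form. Since $\C_\times$ contains $\Bm+\text{Axiom Beta}$, Theorem \ref{main} shows that it nevertheless proves $\TR$.
\end{obs}

\section{Bisimulations}\label{sec:bisim}
The proof of Theorem \ref{kernel} only needs to know which nodes have the same collapse, and a bisimulation carries this information. In this section we work in $\B$, where $N^{<\omega}$ exists as a subset of $\mathcal P_{\mathrm{fin}}(\omega\times N)$.

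\begin{defin}
A \emph{bisimulation} for a relation $R$ on $N$ is a relation $\sim$ on $N$ such that
\begin{equation}\label{eq:bisim}
\mu\sim\nu\;\leftrightarrow\;(\forall\mu'\,R\,\mu\;\,\exists\nu'\,R\,\nu\;\,\mu'\sim\nu')\wedge(\forall\nu'\,R\,\nu\;\,\exists\mu'\,R\,\mu\;\,\mu'\sim\nu').
\end{equation}
A \emph{tree} is a set of finite sequences closed under initial segments. We equip it with the relation in which the predecessors of a sequence are its immediate extensions. The \emph{Bisimulation Axiom} asserts that this relation has a bisimulation whenever it is well founded.
\end{defin}

\begin{cor}
The Bisimulation Axiom, the Kernel Axiom and $\TR$ are equivalent over $\B$.
\end{cor}
\begin{proof}
Assume the Bisimulation Axiom. Given a well founded $\prec$, take $N$ and $R$ as in Theorem \ref{kernel}. The tree of finite $R$-descending sequences is well founded, since in any nonempty set of nonempty sequences one with $R$-minimal last entry is minimal. Let $\approx$ be a bisimulation for this tree. By \eqref{eq:bisim}, each of the following $\Delta_0$ properties passes from the immediate extensions of $\sigma$ to $\sigma$, and so holds throughout the tree:
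\begin{enumerate}
\item for all $\tau$, if $\sigma\approx\tau$ then $\tau\approx\sigma$;
\item for all $\tau$ and $\rho$, if $\sigma\approx\tau\approx\rho$ then $\sigma\approx\rho$;
\item for all $\tau$, if $\sigma$ and $\tau$ are nonempty and have the same last entry then $\sigma\approx\tau$.
\end{enumerate}
For $\mu,\nu\in N$, write $\mu\sim\nu$ if the one-term sequences $(\mu)$ and $(\nu)$ are related by $\approx$. By these three properties, $\sim$ is an equivalence relation, and $(\mu,\mu')\approx(\nu,\nu')$ if and only if $\mu'\sim\nu'$. So $\sim$ is a bisimulation for $R$.

Let $z\prec y\prec x$. If $\mathsf t_{yz}\sim\mathsf s_{wz'}$ for some $z'\prec w$, then $\mathsf p_z\sim\mathsf p_{z'}\sim\mathsf q_z$. Conversely, $\mathsf p_z\sim\mathsf q_z$ implies $\mathsf t_{yz}\sim\mathsf s_{yz}$. Hence
\[
\mathsf p_x\sim\mathsf q_x\;\leftrightarrow\;\exists y\prec x\;(\mathsf e_{xy}\sim\mathsf d_x)\;\leftrightarrow\;\exists y\prec x\;\forall z\prec y\;(\mathsf p_z\sim\mathsf q_z).
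\]
With this in place of \eqref{eq:twostep}, the end of the proof of Theorem \ref{kernel} shows that $\{x\in X:\mathsf p_x\not\sim\mathsf q_x\}$ is a kernel.

The Kernel Axiom implies $\TR$ by Theorem \ref{main}.

Finally, assume $\TR$, let $R$ be well founded on $N$, and put $a=N\times N$. Let $\psi$ say that $u=\pair{\mu,\nu}$ for some $\mu,\nu\in N$ satisfying the right side of \eqref{eq:bisim}, with $\mu'\sim\nu'$ replaced by
\[
\exists x\in a\times N\;\bigl(x=\pair{\pair{\mu',\nu'},\nu'}\wedge x\in v\bigr).
\]
If $H$ solves this recursion along $R$, then $\{\pair{\mu,\nu}\in a:\pair{\mu,\nu}\in H_\nu\}$ satisfies \eqref{eq:bisim}.
\end{proof}

Our argument depends on the collapse identifying distinct nodes. It therefore leaves open the following question from \cite[Section 9]{FG}.

\begin{question}[Frittaion and Genovesi]
Does $\TR$ follow over $\B$ if collapsing functions are assumed to exist only for extensional well founded relations?
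\end{question}

\begin{thebibliography}{9}

\bibitem{BGS}
J.~L. Balc\'azar, J.~Gabarr\'o, and M.~S\'antha.
Deciding bisimilarity is P-complete.
\emph{Formal Aspects of Computing}, 4:638--648, 1992.

\bibitem{BGW}
M.~Bezem, C.~Grabmayer, and M.~Walicki.
Expressive power of digraph solvability.
\emph{Annals of Pure and Applied Logic}, 163(3):200--213, 2012.

\bibitem{FG}
E.~Frittaion and G.~G. Genovesi.
Axiom Beta implies elementary transfinite recursion.
Preprint, arXiv:2603.13913, 2026.

\bibitem{GH}
V.~Gitman and J.~D. Hamkins.
Open determinacy for class games.
In \emph{Foundations of Mathematics}, volume 690 of \emph{Contemporary Mathematics}. American Mathematical Society, 2017. arXiv:1509.01099.

\bibitem{Hintikka}
J.~Hintikka.
\emph{Logic, Language-Games and Information}.
Clarendon Press, 1973.

\bibitem{JS}
P.~Jan\v{c}ar and J.~Srba.
Undecidability of bisimilarity by Defender's forcing.
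\emph{Journal of the ACM}, 55(1), 2008.

\bibitem{Simpson}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Cambridge University Press, second edition, 2009.

\bibitem{vNM}
J.~von Neumann and O.~Morgenstern.
\emph{Theory of Games and Economic Behavior}.
Princeton University Press, 1944.

\end{thebibliography}

\end{document}
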